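# A short proof of the classification of flag-transitive 2-(v,k,2) designs with socle PSL(2,q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of the classification of the 2-$(v,k,2)$ designs with a flag-transitive group whose socle is $PSL(2,q)$. Beyond elementary design theory, it uses only the subgroup structure of $PSL(2,q)$ and the Hall–Connor embedding theorem. No earlier classification or reduction theorem for flag-transitive designs is assumed.

## 1. Introduction

A 2-$(v,k,2)$ design consists of $v$ points and a set of $b$ blocks, each a $k$-set of points, such that any two points lie in exactly two blocks. Every point lies in the same number $r$ of blocks. The design is *non-trivial* if $2<k<v-1$, and a *biplane* if $b=v$. A *flag* is an incident point–block pair $(x,B)$. We write $D_n$ for the dihedral group of order $n$.

**Theorem.** *Let $\mathcal D$ be a non-trivial 2-$(v,k,2)$ design with a flag-transitive automorphism group $G$ whose socle is $PSL(2,q)$, $q=p^f\ge4$. Then $(\mathcal D,G)$ is as in the following table. Each numbered line is realised by exactly one design up to isomorphism, and all the listed groups occur.*

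| Line | $(v,b,r,k)$ | $G$ | $G_x$ | $G_B$ |
|---|---|---|---|---|
| 1 | $(6,10,5,3)$ | $PSL(2,5)$ | $D_{10}$ | $S_3$ |
| 2 | $(7,7,4,4)$ | $PSL(2,7)$ | $S_4$ | $S_4$ |
| 3 | $(10,15,6,4)$ | $PGL(2,5)$ | $D_{12}$ | $D_8$ |
| | | $PSL(2,9)$ | $3^2{:}4$ | $S_4$ |
| | | $P\Sigma L(2,9)$ | $3^2{:}D_8$ | $2\times S_4$ |
| 4 | $(11,11,5,5)$ | $PSL(2,11)$ | $A_5$ | $A_5$ |
| 5 | $(28,36,9,7)$ | $PSL(2,8)$ | $D_{18}$ | $D_{14}$ |
| | | $P\Gamma L(2,8)$ | $9{:}6$ | $7{:}6$ |
| 6 | $(28,252,27,3)$ | $P\Gamma L(2,8)$ | $9{:}6$ | $Z_6$ |
| 7 | $(28,252,27,3)$ | $P\Gamma L(2,8)$ | $9{:}6$ | $S_3$ |
| 8 | $(36,84,14,6)$ | $PSL(2,8)$ | $D_{14}$ | $S_3$ |
| | | $P\Gamma L(2,8)$ | $7{:}6$ | $3\times S_3$ |

All these designs are known. The full automorphism group of each is the largest $G$ listed for it [9, Table 1]; we quote this and do not use it.

### Previous results

O'Reilly-Regueiro [13] treated biplanes, Liang and Zhou [10] treated alternating socles, and Montinaro and Francot [11] constructed line 8. Alavi, Bayat, Daneshkhah and Tadbirinia [2] studied the general problem and left open two families with $v=q(q-1)/2$:

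* **(I)** $q>8$ is even, $k=q/2$, and a block stabiliser in the socle is an elementary abelian 2-group;
* **(II)** $q>5$ is odd, $k=q-1$ and $r=q+1$.

Montinaro, Zhao, Zhang and Zhou [12] excluded these families and deduced the classification from [2]. They use hyperovals for (I). For (II) they list orbits on a pencil of conics, construct coset representatives, and analyse systems of equations separately for $q\equiv\pm1\pmod 4$.

The table in [12] needs three corrections, which are made above. It prints line 5 with the impossible parameters $(28,252,27,7)$, it omits lines 6 and 7, and it lists $P\Sigma L(2,9)\cong S_6$ only as a full automorphism group.

Lines 6 and 7 appear in the recent work of Liang, Galici, Liu, Martinović, Montinaro and Romano [9], which treats arbitrary $\lambda$ with the help of GAP. Their Theorem 1.1(1.d) leaves open a family containing (II) for $q>50$, so it does not replace [12].

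### What is new

The contribution is the proof.

* Family (I) is excluded by one observation: any two points are stabilised by a four-group, and one of its involutions must fix both blocks through them (Lemma 4 and Case 1 in §4).
* Family (II) is excluded for all odd $q$ at once. Any two blocks must meet in one or two points. One symmetric pair of blocks then determines the design, and another pair meets in zero or four points (Lemma 2 and §3).

These two short arguments replace the whole argument of [12]. The rest of the paper replaces the reduction that [12] imports from [2], and constructs the examples.

## 2. Preliminaries

Since $PSL(2,4)\cong PSL(2,5)$, we assume $q\ge5$. Put $T=PSL(2,q)$ and $\Omega=\mathbb F_q\cup\{\infty\}$. Then $T\le G\le P\Gamma L(2,q)$, and $G/T$ is abelian. Throughout, $(x,B)$ is a flag, $H=T_x$ and $K=T_B$.

A *rational pair* is a 2-subset of $\Omega$. A *conjugate pair* is a set $\{w,w^q\}$ with $w\in\mathbb F_{q^2}\setminus\mathbb F_q$. A *subline* is an image of $\mathbb F_{q_0}\cup\{\infty\}$ under $PGL(2,q)$, where $\mathbb F_{q_0}$ is a subfield.

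**Fact A** (Dickson; see [3, Tables 8.1, 8.2] or [6]). If $G$ acts faithfully and primitively, then a point stabiliser $H$ in $T$ is one of the following:

* (a) the stabiliser of a conjugate pair, of index $q(q-1)/2$;
* (b) the stabiliser of a rational pair, of index $q(q+1)/2$;
* (c) the stabiliser of a point of $\Omega$, of index $q+1$;
* (d) the stabiliser of a subline, where $q=q_0^n$, $n$ is prime and $q_0>2$;
* (e) $A_4$ with $q=p\equiv\pm3\pmod8$; $S_4$ with $q=p\equiv\pm1\pmod 8$; $A_5$ with $q=p\equiv\pm1\pmod{10}$; or $A_5$ with $q=p^2$, $p\equiv\pm3\pmod{10}$. Here $|G_x|$ divides $24$, $24$, $60$, $120$ respectively.

In (a)–(d) we identify the points with a $T$-orbit of the named objects, on which $G$ acts naturally. In (a) and (b), $H$ is dihedral.

**Fact B** (Dickson; see [8, II.8]). Let $q$ be even, so that $T=PGL(2,q)$. An involution fixes exactly one point of the projective line over $\overline{\mathbb F}_q$, and this point lies in $\Omega$. Its centraliser in $T$ is an elementary abelian Sylow 2-subgroup. Every subgroup of $T$ is one of the following:

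* a subgroup of a point stabiliser $AGL(1,q)$, in which case its involutions commute;
* cyclic of order $m$ or dihedral of order $2m$, with $m\mid q\pm1$;
* conjugate to $PSL(2,q_0)$ for a subfield with $q_0\ge4$.

**Fact C** (Hall and Connor [7]; see [4, 2.2.5]). A 2-$(v,k,2)$ design with $r=k+2$ is obtained from a biplane with block size $r$ by deleting one block and all its points.

We also use Fisher's inequality $k\le r$, and the fact that an automorphism of a biplane fixes equally many points and blocks [4]. Thus
$$r(k-1)=2(v-1),\qquad bk=vr,\qquad r^2>2v. \tag{1}$$
If $\Delta$ is a $G_x$-invariant set of points not containing $x$, then all blocks through $x$ meet $\Delta$ equally often. The standard double count gives
$$r\,|B\cap\Delta|=2|\Delta|. \tag{2}$$
As $T\trianglelefteq G$, the $T$-orbits on blocks have equal length, and their number divides $|G:T|$. The same holds for the $T$-orbits on flags and for the $K$-orbits on $B$.

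The next lemma also follows from the primitivity theorem of Devillers, Liang, Praeger and Xia [5], whose counting method we follow.

**Lemma 1.** *$T$ is transitive on points, and $H$ is as in one of (a)–(e).*

*Proof.* By Fact A we may assume that $G$ preserves a partition into $m>1$ cells of size $c>1$. By (2), $r$ divides $2(c-1)$ and $2(cm-1)$, and hence $2(m-1)$. Write $2(c-1)=\alpha r$ and $2(m-1)=\beta r$. Then $k-1=\alpha+\beta+\alpha\beta r/2$, and $k\le r$ forces $\alpha=\beta=1$. So $m=c$, $r=2(c-1)$, $k=c+2$ and $c\ge4$. Now $k\mid vr$ gives $c+2\mid24$, so $c\in\{4,6,10,22\}$.

By (2), a $G_x$-orbit of $j$ cells not containing $x$ satisfies $c-1\mid j$. So $G$ is 2-transitive on the cells, and this action is faithful because $G/T$ is abelian. Fact A leaves only $q\in\{5,9\}$ and $c\in\{6,10\}$. Since $c^2$ divides $|G|$, we get $q=9$, $c=6$ and $G\le S_6$. Then $|G_x|$ is 10 or 20, and $A_6$ has no subgroup of order 20. Hence $H=D_{10}$ has index $36=v$ in $T$, and (a) holds. ∎

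We make no further use of primitivity on points.

**Lemma 2.** *Suppose that $q$ is odd, $v=q(q-1)/2$ and $r=q+1$. Then $\mathcal D$ extends to a biplane on which $G$ acts, and the added block is $\Omega$ with its natural action. In particular, the blocks of $\mathcal D$ correspond $G$-equivariantly to the rational pairs, and any two blocks of $\mathcal D$ meet in one or two points.*

*Proof.* By (1), $k=q-1$, so Fact C applies. Let $W$ be the added block. Every other block meets $W$ in a pair, and every pair arises once. Two blocks of $\mathcal D$ share one point if their pairs meet, and two points otherwise.

Hence $G$ acts on the line graph of the complete graph on $W$. The cliques of size $q$ in this graph are exactly the stars, so $G$ acts on $W$, and thus on the biplane. The action on $W$ is transitive on pairs. It is therefore primitive, and it is faithful as $G/T$ is abelian. Its degree $q+1$ is prime to $p$, and in Fact A this happens only in case (c). ∎

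## 3. Conjugate pairs, q odd

**Proposition 3.** *In case (a) with $q$ odd, we have $q=5$ and $\mathcal D$ is uniquely determined.*

*Proof.* We use the conic model, as in [12]. Identify the binary form $x_1X^2+2x_0XY+x_2Y^2$ with the vector $x=(x_0,x_1,x_2)$, and put
$$Q(x)=x_0^2-x_1x_2,\qquad \langle x,y\rangle=x_0y_0-\tfrac12(x_1y_2+x_2y_1).$$
Conjugate pairs are the zero sets of the forms with $Q$ a non-square. Rational pairs are the zero sets of those with $Q$ a non-zero square. On 1-spaces, $PGL(2,q)$ acts as the isometry group of $Q$. We denote a point of $\mathcal D$ by any vector spanning it.

For a point $x$, the plane $x^\perp$ is anisotropic, so it contains $(q+1)/2$ points of $\mathcal D$. By (2), $r\mid q+1$. Then (1) gives $r=q+1$ and $k=q-1$. By Lemma 2 we may label the blocks $B_e=B_{-e}$, where $Q(e)=1$. Put
$$h(x,e)=\langle x,e\rangle^2/Q(x).$$
This function is $PGL(2,q)$-invariant. Its values on the flags $(x,B_e)$ therefore form a single orbit under a group of field automorphisms.

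These values are non-zero, because the hyperbolic plane $e^\perp$ contains only $(q-1)/2<k$ points of $\mathcal D$. If $h_0$ is one of them and $e=(1,0,0)$, then $h_0$ is a non-square and
$$\{x: h(x,e)=h_0\}=\{(1,\,a,\,(1-h_0^{-1})/a):a\in\mathbb F_q^*\}. \tag{3}$$
This set has exactly $k$ points. So if $h$ is constant on flags, every block is a full level set of $h$.

*Step 1: every $g\in PGL(2,p)$ maps $B_e$ to $B_{e^g}$.* If $f$ is even, then $PGL(2,p)\le T$. Suppose $f$ is odd. There are $vr=|T|$ flags, and $|H\cap K|$ divides $\gcd(q+1,q-1)=2$. So $T$ has at most two orbits on flags, and $h$ takes at most two values on them. These values form an orbit of a group of odd order, so there is only one. The blocks are thus level sets, and the claim follows.

*Step 2: $h=1/2$ on all flags.* The vectors $e=(1,0,0)$ and $e'=(0,1,-1)$ are orthonormal. Let $\rho,\rho',\tau$ be the reflections along $e,e',e-e'$. They are defined over $\mathbb F_p$, so by Step 1 they preserve $I=B_e\cap B_{e'}$, a set of one or two points.

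Let $x\in I$. It is neither proportional nor orthogonal to $e$ or $e'$, so both $\rho$ and $\rho'$ move it. Hence $I=\{x,x^\rho\}$ and $\rho\rho'$ fixes $x$. The eigenspaces of $\rho\rho'$ are the span of $e,e'$ and its orthogonal complement, so $x=\alpha e+\beta e'$.

Now $x^\tau=\beta e+\alpha e'$ lies in $I$, so it is proportional to $\pm\alpha e+\beta e'$. This gives $\beta^2=\pm\alpha^2$. Since $Q(x)=\alpha^2+\beta^2\ne0$, we have $\beta^2=\alpha^2$ and $h(x,e)=1/2$. This value is fixed by all field automorphisms, so it is the only value on flags. In particular, $\mathcal D$ is uniquely determined.

*Step 3: $q=5$.* If $q>5$, choose $t\in\mathbb F_q^*$ with $t^4\ne1$, and put $s=(t+t^{-1})/2$. Then $s\neq0$, and $s^2-1$ is a non-zero square. Let $e''=(s,1,s^2-1)$, so that $Q(e'')=1$.

By (3), $B_e$ consists of the vectors $x=(1,a,-1/a)$, each with $Q(x)=2$. Such a point lies in $B_{e''}$ exactly when $\langle x,e''\rangle=\pm1$, that is, when
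$$(s^2-1)a^2-2(s\mp1)a-1=0.$$
These two equations have no common root, and $0$ is a root of neither. Their discriminants are $8s(s\mp1)$, whose product $64s^2(s^2-1)$ is a non-zero square. So $|B_e\cap B_{e''}|$ is $0$ or $4$, contrary to Lemma 2. ∎

In §6 we identify the design for $q=5$ as line 3, with $G=PGL(2,5)$.

## 4. Conjugate pairs, q even

Let $q=2^f\ge8$. For disjoint pairs $x=\{a,a'\}$ and $y=\{c,c'\}$ on the projective line over $\overline{\mathbb F}_q$, consider the cross-ratio
$$\theta(x,y)=\frac{(a+c)(a'+c')}{(a+a')(c+c')}.$$
Reordering either pair replaces $\theta$ by $\theta+1$. We call $\{\theta,\theta+1\}$ the *class* of $(x,y)$. If $x,y$ are both rational or both conjugate, then $\theta\in\mathbb F_q\setminus\mathbb F_2$, so there are $q/2-1$ possible classes.

Two ordered quadruples with the same cross-ratio are related by a unique Möbius map. If the pairs involved are all rational or all conjugate, uniqueness shows that this map commutes with $z\mapsto z^q$, so it lies in $T$. This has two consequences for pairs of either kind.

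First, $T$ is transitive on the $(x,y)$ of a given class.

Second, the double transpositions of $a,a',c,c'$ are induced by a four-group $V_{xy}\le T$. This is the whole stabiliser of $\{x,y\}$, since a larger one would contain an involution with two fixed points. One involution $\sigma_{xy}\in V_{xy}$ fixes both $x$ and $y$, and the other two interchange them.

**Lemma 4.** *In cases (a) and (b) with $q$ even, if $x,y\in B$ are disjoint pairs, then $K$ contains an involution of $V_{xy}$.*

*Proof.* The group $V_{xy}$ has order 4 and permutes the two blocks through $x$ and $y$. ∎

**Proposition 5.** *In case (a) with $q$ even, we have $q=8$ and $\mathcal D$ is as in line 5, 6 or 7.*

*Proof.* Here $H=D_{2(q+1)}$. Distinct conjugate pairs are disjoint, so $T_x\cap T_y=\langle\sigma_{xy}\rangle$ for any two points. The points other than $x$ therefore fall into $(v-1)/(q+1)=q/2-1$ orbits of $H$, each of length $q+1$, one for each class.

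### Case 1: the involutions of K commute

This case contains family (I). The involutions of $K$ lie in one Sylow 2-subgroup $S$. By Lemma 4 and Fact B, $V_{xy}\le S$ for all $y\in B\setminus\{x\}$. As $|S\cap H|\le2$, the involution $\sigma=\sigma_{xy}$ does not depend on $y$, and it fixes $B$ pointwise.

Call the set of points of $\mathcal D$ fixed by an involution a *line*. (These are the lines of the Witt–Bose–Shrikhande space.) Two points lie on a unique line, and $H$ permutes the $q+1$ lines through $x$ transitively. So lines have $q/2$ points.

Every block lies in a line. Hence the blocks in a given line form a 2-$(q/2,k,2)$ design, with $k<q/2$ and with replication number $r'=r/(q+1)$. Since $\sigma$ fixes $(x,B)$, we have $r\le|G_x|/2\le(q+1)f$. Fisher's inequality gives $k\le r'\le f$, and so
$$2^f-2=r'(k-1)\le f(f-1).$$
Thus $q=8$ and $k=3$, and the blocks are all the collinear triples. This is line 6.

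### Case 2: the involutions of K do not all commute

We first show that $K\cong D_{2k}$.

*The group $K_x$ has order at most 2.* Otherwise there is an odd prime $\ell\mid q+1$ such that each $K_y$, $y\in B$, contains a subgroup of order $\ell$. These subgroups are distinct, as two-point stabilisers have order 2. By Fact B we may take $K=PSL(2,q_0)$ with $q_0<q$. Each $y\in B$ is the pair of fixed points of an element of $K$, so $y\subset\mathbb F_{q_0^2}\not\subset\mathbb F_q$. Hence $\theta\in\mathbb F_{q_0^2}\cap\mathbb F_q=\mathbb F_{q_0}$ for any two points of $B$. By block-transitivity the same holds for any two points of $\mathcal D$. This is false, since every class occurs.

*The group $K$ is transitive on $B$.* If $x,y\in B$ lie in different $K$-orbits, Lemma 4 gives $K_x=K_y=\langle\sigma_{xy}\rangle$. So if $K$ were intransitive, all points of $B$ would have the same stabiliser, of order 2. It would be central in $K$, making $K$ abelian by Fact B.

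*Each coset $K_xg\ne K_x$ contains an involution.* Put $y=x^g$. By Lemma 4, either an involution of $K$ maps $x$ to $y$, or $K_x=K_y=\langle\sigma_{xy}\rangle$. In the second case $g$ centralises $\sigma_{xy}$, so $g$ is itself an involution.

As $K$ is not abelian, it follows that $|K_x|=2$ and that at least half the elements of $K$ are involutions. In $PSL(2,q_0)$ the proportion of involutions is $1/q_0$. By Fact B, therefore, $K\cong D_{2k}$ with $k\mid q\pm1$.

Let $n$ be the number of $T$-orbits on flags, so $n\mid f$. Each has length $|T|/2$, whence $r=n(q+1)$ and $q-2=n(k-1)$. Thus $k$ divides $n-1$ or $n-3$. If $n\notin\{1,3\}$, then $k\le n-1$ and $2^f-2\le f(f-2)$, which is false. So $n=1$ or $n=3$.

Choose a coordinate over $\overline{\mathbb F}_q$ in which $K=\{z\mapsto uz^{\pm1}:u^k=1\}$ and $K_x=\langle z\mapsto 1/z\rangle$. Then $x=\{w,1/w\}$, and $B$ consists of the pairs $x_u=\{uw,u/w\}$ with $u^k=1$. For $u\ne1$,
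$$\theta(x,x_u)=\gamma\,(u+u^{-1}),\qquad\text{where }\gamma=(w+w^{-1})^{-2}\in\mathbb F_q^*. \tag{4}$$

**Subcase $n=1$, $k=q-1$.** Here $T$ is flag-transitive, so by (2) each $H$-orbit of length $q+1$ meets $B$ in two points. Hence the values (4), one for each pair $\{u,u^{-1}\}$ with $u\neq1$, form a set $R$ containing one element from each class.

The polynomial $F(\theta)=(\theta^2+\theta)^j$, $j\geq1$, vanishes on $\mathbb F_2$ and satisfies $F(\theta)=\theta F(\theta)+(\theta+1)F(\theta+1)$. Therefore
$$\sum_{\theta\in R}(\theta^2+\theta)^j=\sum_{\theta\in\mathbb F_q}\theta(\theta^2+\theta)^j=0\qquad\text{if }2j+1<q-1. \tag{5}$$
Write $[i]=u^i+u^{-i}$. For $0<i<k$, the sum of $[i]$ over the pairs $\{u,u^{-1}\}$ is $\sum_{u\ne1}u^i=1$. The first six powers of $[1]$ are
$$[1],\quad[2],\quad[3]+[1],\quad[4],\quad[5]+[3],\quad[6]+[2].$$
So the first six power sums of $R$ are $\gamma,\gamma^2,0,\gamma^4,0,0$.

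If $q\ge16$, then (5) with $j=3$ gives $\gamma^4=0$, a contradiction. So $q=8$, and (5) with $j=1$ gives $\gamma=1$, that is, $x=\mathbb F_4\setminus\mathbb F_2$. As $k=q-1$, the coordinate can be chosen over $\mathbb F_q$, so $B$ is determined up to the action of $T$. This is line 5.

**Subcase $n=3$, $k=(q+1)/3$.** Let $A$ be the group of field automorphisms induced by $G=TG_x$. By (2), every $A$-orbit on classes has length divisible by 3. The same then holds for every $A$-orbit on $\mathbb F_q\setminus\mathbb F_2$. Hence $A=\operatorname{Aut}(\mathbb F_q)$, and $\mathbb F_q$ has no subfield of prime degree other than 3. So $f$ is a power of 3.

We have $\gamma=\theta_0^2+\theta_0$, where $\theta_0=\theta(x,\{0,\infty\})$ and $\{0,\infty\}$ is the unique pair fixed by $K$. Thus $\gamma$ depends only on the $T$-orbit of the flag $(x,B)$, and $G$ acts on it through $A$. It therefore has at most three Galois conjugates, so $\gamma\in\mathbb F_8$.

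Suppose $f>3$. Then $2^9+1=27\cdot19$ divides $q+1$, so $9\mid k$. The eight elements $u\ne1$ with $u^9=1$ satisfy $u+u^{-1}\in\mathbb F_8$. By (4), $B$ contains eight points of
$$\Delta=\{y\neq x:\theta(x,y)\in\mathbb F_8\}.$$
But $\Delta$ is $G_x$-invariant of size $3(q+1)=r$, so (2) gives $|B\cap\Delta|=2$, a contradiction.

Hence $q=8$, $k=3$, and each block is an orbit of a subgroup of order 3 of $T$. There are 28 such subgroups, each with nine orbits of length 3. Since $b=252$, all these orbits are blocks. This is line 7. ∎

## 5. The other point stabilisers

### Case (b): rational pairs

Regard points as edges on $\Omega$, and blocks as graphs. The edge $x$ meets $2(q-1)$ other edges. By (1) and (2), $r$ divides both $4(q-1)$ and $(q-1)(q+2)$, and $r>q$. So $q$ is even, $r=2(q-1)$ and $k=q/2+2$. By (2), each edge of $B$ meets exactly two others.

Now $b=|T|/k$ and $q\equiv-4\pmod k$, so $k\mid60$. Thus $q$ is 8 or 16. Also $|K|=km$, where $m\mid f$ is the number of $T$-orbits on blocks.

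Let $q=16$, so $k=10$. Fact B gives $K\cong D_{10}$. Its subgroup of order 5 is normal in $G_B$ and fixes just one rational pair, so it fixes no edge of $B$. Hence $K$ is regular on $B$, or has two orbits of length 5. Seven edges of $B$ are disjoint from $x$. By Lemma 4, each is the image of $x$ under an involution of $K$, or is fixed by an involution of $K_x$. This accounts for at most 5 edges in the regular case and $4+1$ in the other, a contradiction.

Let $q=8$, so $k=6$ and $b=84$. An element of order 3 in $K$ fixes no point of $\Omega$, and hence no edge. The number of $K$-orbits on $B$ divides 3, so $K$ is transitive on $B$. Thus $B$ is a hexagon, two disjoint copies of $K_{1,3}$, or two disjoint triangles.

For a hexagon, $K$ would contain an element of order 6 or an involution fixing two vertices, contrary to Fact B. For two copies of $K_{1,3}$, an element of order 3 would fix the centres. So $B$ consists of the triangles on two orbits of a subgroup of order 3. There are at most $28\cdot3=b$ such graphs, so all are blocks. This is line 8.

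### Case (c): points of Ω

Take $B\ni0,\infty$. The cyclic group $T_{0,\infty}$ has order $(q-1)/\gcd(2,q-1)$ and is semiregular on $\mathbb F_q^*$. It permutes the two blocks through $0$ and $\infty$, so its squares fix $B$. For even $q$ this gives $B=\Omega$, which is excluded.

So $q$ is odd and $q-1\mid4(k-2)$. Then $k(k-1)\le r(k-1)=2q\le8k-14$, so $k\le7$. Together with $k-1\mid2q$, these conditions leave $(q,k)=(5,3)$ and $(9,4)$.

For $q=5$, we have $b=10$, and the 20 triples form two $T$-orbits of length 10. For $q=9$, we have $b=15$ and $B=\{0,\infty,a,-a\}$ is a subline; the 30 sublines form two $T$-orbits of length 15. In both cases $PGL(2,q)$ interchanges the two orbits. So $\mathcal D$ is unique and $G\le P\Sigma L(2,q)$. These are lines 1 and 3.

### Case (d): sublines

Put $m=q/q_0$. Let $\varepsilon=2$ if $q$ is odd and $q=q_0^2$, and $\varepsilon=1$ otherwise. Then
$$v=\frac{m(q^2-1)}{\varepsilon(q_0^2-1)}>\frac{m^3}{\varepsilon}.$$
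As $T$ is 2-transitive on $\Omega$, any two points of $\Omega$ lie in $N=(q-1)/(\varepsilon(q_0-1))$ of these $v$ sublines. Distinct sublines share at most two points, so $\binom{q_0+1}2(N-1)$ of them meet $x$ in exactly two points. By (2),
$$r\mid q_0(q_0+1)(N-1).$$
Also $p\mid v$, so by (1) the $p$-part of $r$ is at most $\gcd(2,q)$.

If $\varepsilon=1$, then $N-1=q_0(m-1)/(q_0-1)$, and hence
$$r\le\gcd(2,q)\,\frac{q_0+1}{q_0-1}\,(m-1)\le\tfrac{10}3(m-1).$$
If $\varepsilon=2$, then $m=q_0$, and $r$ divides both $(m^2-1)/2$ and $2(v-1)=(m-1)(m^2+m+2)$. Hence $r\le2(m-1)$.

Since $(m-1)^2\le4m^3/27$, both cases give $r^2<2v$, contrary to (1).

### Case (e): A₄, S₄ and A₅

Let $M$ be the multiple of $|G_x|$ given in Fact A. Then $r$ divides $g=\gcd(M,2(v-1))$, where $v=q(q^2-1)/(2|H|)$. The inequality $2v<M^2$ leaves the following possibilities.

| $H$ | $M$ | $(q,v,g)$ |
|---|---|---|
| $A_4$ | 24 | $(5,5,8)$, $(11,55,12)$, $(13,91,12)$, $(19,285,8)$ |
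| $S_4$ | 24 | $(7,7,12)$, $(17,102,2)$, $(23,253,24)$ |
| $A_5$ | 60 | $(11,11,20)$, $(19,57,4)$, $(29,203,4)$, $(31,248,2)$, $(41,574,6)$, $(59,1711,60)$ |
| $A_5$ | 120 | $(9,6,10)$, $(49,980,2)$ |

Since $r^2>2v$, either $v\le11$, or $q\in\{11,23,59\}$ with $v=q(q-1)/2$ and $r=q+1$.

In the latter case, consider an involution of $T$ acting on the biplane of Lemma 2. As $q\equiv3\pmod4$, it fixes no point of $\Omega$. So it fixes $1+(q+1)/2$ blocks, that is, 7, 13 or 31. On the other hand, $T$ has exactly $v$ involutions, all conjugate. Each therefore fixes as many points as $H$ has involutions, namely 3, 9 or 15. This is a contradiction.

If $v$ is 5 or 6, then $T=A_v$ and every $k$-set is a block. Two points then lie in $\binom{v-2}{k-2}\ge3$ blocks, a contradiction.

If $v=7$, then (1) gives $(k,b)=(3,14)$ or $(4,7)$. The orbits of $G=T$ on triples, and hence on 4-sets, have lengths 7 and 28. So $\mathcal D$ is the complement of the Fano plane, which is line 2.

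If $v=11$, then (1) gives $(k,b)=(5,11)$. So $\mathcal D$ is the unique biplane on 11 points and $G=T$, which is line 4.

## 6. Existence

Lines 2 and 4 are the classical flag-transitive biplanes. For line 1, take either orbit of the 2-transitive group $PSL(2,5)$ on the triples of $\Omega$. A triple has stabiliser $S_3$, which is transitive on it.

**Line 3.** Take as points the ten partitions of $\{1,\dots,6\}$ into two triples. Each of the 15 partitions into three pairs defines a block, consisting of the four points that separate all three pairs. The group $A_6\cong PSL(2,9)$ is 2-transitive on points, so this is a 2-$(10,4,2)$ design. Both $A_6$ and $S_6\cong P\Sigma L(2,9)$ are flag-transitive.

Represent each point by the pair that shares a triple with 6. The blocks become the 15 quadrilaterals of the complete graph on five vertices. So $S_5\cong PGL(2,5)$ is flag-transitive and $A_5$ is not. This is therefore also the design of Proposition 3.

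For the remaining lines let $q=8$ and $\Gamma=P\Gamma L(2,8)$. The Frobenius map permutes the three classes of §4 cyclically. Hence $\Gamma$ is 2-transitive on the 28 conjugate pairs, and transitive on the 378 sets of two disjoint rational pairs. In particular, any $\Gamma$-invariant family of $b$ sets of $k$ conjugate pairs is a 2-design with $\lambda=bk(k-1)/756$.

**Line 5.** Let $\omega\in\mathbb F_4\setminus\mathbb F_2$ and $B=\{\{u\omega,u/\omega\}:u\in\mathbb F_8^*\}$. This set is an orbit of the maximal subgroup $D_{14}$ of $T$, and it is fixed by the Frobenius map. So $b=36$ and $\lambda=2$, and both $T$ and $\Gamma$ are flag-transitive.

**Line 6** (compare [5, Proposition 4.1]). The 63 lines of §4 contain 252 triples, so $\lambda=2$. The stabiliser in $\Gamma$ of a line is 2-transitive on its four points, so $\Gamma$ is flag-transitive. The group $\Gamma_B$ has order 6 and centralises the involution fixing $B$ pointwise, so it is $Z_6$.

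**Line 7.** Let $B$ be an orbit of length 3 of a subgroup of order 3 of $T$. No involution fixes $B$ pointwise, since that subgroup would centralise it. So $T_B$ embeds in $S_3$, the $28\cdot9$ orbits are distinct, and $\lambda=2$. For the same reason, $\sigma_{xy}$ interchanges the two blocks through $x$ and $y$. Thus $\Gamma$ is transitive on the ordered triples that form blocks. It is flag-transitive, with $\Gamma_B\cong S_3$.

In lines 6 and 7, $r=27>|H|$, so $T$ is not flag-transitive.

**Line 8.** Take the graphs found in case (b) of §5. By sharp 3-transitivity, each triple of $\Omega$ is an orbit of exactly one subgroup of order 3 of $T$. So there are 84 blocks, and two edges that meet lie in exactly two of them. Two disjoint edges lie in $84\cdot9/378=2$ blocks.

A non-identity element of $T$ fixing a flag would be an involution preserving three disjoint triples, and so would have three fixed points. Hence $T$ is regular on the $504=|T|$ flags, and both $T$ and $\Gamma$ are flag-transitive.

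The remaining stabilisers in the table can be read off from these constructions. This completes the proof of the Theorem. ∎

## References

1. S. H. Alavi, *Almost simple groups as flag-transitive automorphism groups of 2-designs with λ = 2*, arXiv:2307.05195. (The Hall–Connor theorem is applied there to parameters analogous to those of Lemma 2.)
2. S. H. Alavi, M. Bayat, A. Daneshkhah, M. Tadbirinia, *Classical groups as flag-transitive automorphism groups of 2-designs with λ = 2*, J. Combin. Theory Ser. A 206 (2024), 105892.
3. J. N. Bray, D. F. Holt, C. M. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge University Press, 2013.
4. P. Dembowski, *Finite Geometries*, Springer, 1968.
5. A. Devillers, H. Liang, C. E. Praeger, B. Xia, *On flag-transitive 2-(v,k,2) designs*, J. Combin. Theory Ser. A 177 (2021), 105309; arXiv:2001.04728.
6. M. Giudici, *Maximal subgroups of almost simple groups with socle PSL(2,q)*, arXiv:math/0703685.
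7. M. Hall, W. S. Connor, *An embedding theorem for balanced incomplete block designs*, Canad. J. Math. 6 (1954), 35–41.
8. B. Huppert, *Endliche Gruppen I*, Springer, 1967.
9. H. Liang, M. Galici, Z. Liu, F. Martinović, A. Montinaro, E. Romano, *2-designs admitting a flag-transitive automorphism group with socle PSL(2,q)*, arXiv:2607.05067.
10. H. Liang, S. Zhou, *Flag-transitive point-primitive non-symmetric 2-(v,k,2) designs with alternating socle*, arXiv:1603.00578.
11. A. Montinaro, E. Francot, *On flag-transitive 2-(k²,k,λ) designs with λ | k*, arXiv:2203.09254.
12. A. Montinaro, Y. Zhao, Z. Zhang, S. Zhou, *Analysing 2-(v,k,2) designs admitting a flag-transitive almost simple automorphism group with socle PSL(2,q) by means of conics and hyperovals of PG(2,q)*, arXiv:2404.19190.
13. E. O'Reilly-Regueiro, *Biplanes with flag-transitive automorphism groups of almost simple type, with classical socle*, J. Algebraic Combin. 26 (2007), 529–552.
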